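\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\TT{\mathbb{T}}
\def\SS{\mathbb{S}}\def\EE{\mathbb{E}}\def\OO{\mathbf{O}}
\def\Bcal{\mathcal{B}}\def\Ccal{\mathcal{C}}\def\Ecal{\mathcal{E}}\def\Gcal{\mathcal{G}}
\def\Ncal{\mathcal{N}}\def\Rcal{\mathcal{R}}\def\Vcal{\mathcal{V}}\def\Xcal{\mathcal{X}}
\def\bb{\mathfrak{b}}\def\gs{\mathfrak{g}}\def\hs{\widehat{\sigma}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The second term in the variance of the nodal volume]{On the second term in the variance of the nodal volume of arithmetic random waves}
\author{Claude}
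\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherubini and Laaksonen proved that the nodal volume of arithmetic random waves on $\TT^d$, $d\geq5$, has variance $O(E/\Ncal^{d/(d-2)-\eps})$, where $E$ is the eigenvalue and $\Ncal$ its multiplicity. We replace this bound by an asymptotic expansion with two terms and a power-saving error, valid for every $d\geq5$ and along all eigenvalues. The first term has exact order $E/\Ncal^{d/(d-2)}$ and carries a singular series. The second is an explicit constant times $E/\Ncal^2$, given by the formula that describes the leading term in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq5$ and $m\geq1$, and put $E=4\pi^2m$, $\Ecal=\{\mu\in\ZZ^d:|\mu|^2=m\}$ and $\Ncal=|\Ecal|$. The arithmetic random wave on $\TT^d=\RR^d/\ZZ^d$ and its covariance function are
\[
F(x)=\frac1{\sqrt\Ncal}\sum_{\mu\in\Ecal}a_\mu e(\mu\cdot x),\qquad
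r(x)=\frac1\Ncal\sum_{\mu\in\Ecal}e(\mu\cdot x),
\]
with standard complex Gaussians $a_\mu$, independent apart from $a_{-\mu}=\overline{a_\mu}$. We study the $(d-1)$-dimensional volume $\Vcal$ of $\{F=0\}$.

Rudnick and Wigman \cite{RW} showed that
\[
\EE[\Vcal]=\Gcal_d\sqrt{m/d},\qquad \Gcal_d=\sqrt{4\pi}\,\Gamma(\tfrac{d+1}2)/\Gamma(\tfrac d2),
\]
and that $\Var(\Vcal)\ll m/\sqrt\Ncal$. Asymptotics of order $m/\Ncal^2$ were found by Krishnapur, Kurlberg and Wigman \cite{KKW} on $\TT^2$, and by Benatar and Maffucci \cite{BM} on $\TT^3$. For $d\geq5$, where $\Ncal\asymp m^{d/2-1}$, Cherubini and Laaksonen \cite[Theorem~1.1]{CL} used decoupling \cite{BD1} to prove
\begin{equation}\label{eq:CL}
\Var(\Vcal)\ll m\Ncal^{-1-2/(d-2)+\eps}.
\end{equation}
When $d\geq9$, the $\eps$ can be removed by inserting Pezzi's recent energy bounds \cite{Pe} into \cite[Proposition~1.2]{CL}.

We determine the first two terms of the variance. The group $\OO=\prod_pO_d(\ZZ_p)$ acts on $(\QQ/\ZZ)^d$ with finite orbits. Let $c(\xi)=c_m(\xi)$ be the mean of $r$ over the orbit of $\xi$, and set
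\[
\mathfrak S_d(m)=\sum_{j\geq2}\bb_{2j}\sum_{\xi\in(\QQ/\ZZ)^d}c(\xi)^{2j}.
\]
The constants $\bb_{2j}\geq0$ depend only on $d$ and are defined in \eqref{eq:b}. They are the normalised variances per unit volume of the chaotic components of the nodal volume of Berry's random wave on $\RR^d$, for which see \cite{Ga}.

\begin{theorem}\label{thm:main}
For each $d\geq5$ there is $\delta>0$ such that, as $m\to\infty$,
\[
\Var(\Vcal)=\frac{\Gcal_d^2}{d}\,\frac{\mathfrak S_d(m)}{m^{d/2-1}}
+\frac{(d-1)\,\Gcal_d^2}{d(d+2)^3}\,\frac m{\Ncal^2}
+O\Bigl(\frac{m^{1-\delta}}{\Ncal^2}\Bigr).
\]
Moreover, $\mathfrak S_d(m)\asymp1$.
\end{theorem}

Thus \eqref{eq:CL} holds with $\eps=0$ and is then sharp. The first term approximates the variance with a relative error of exact order $m^{2-d/2}$. The second term already appears in \cite[Proposition~1.2]{CL}, but there it is smaller than the error.

The main arithmetic input concerns the set $\Ccal(4)$ of $(\mu_1,\dots,\mu_4)\in\Ecal^4$ with sum zero, and its subset $\Xcal(4)$ of non-degenerate correlations, in which no two entries cancel. Let $du$ be the uniform probability measure on the unit sphere $\SS$. A \emph{weight} is a polynomial $w(u_1,\dots,u_4)$ in the inner products $u_i\cdot u_j$, and we put
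\[
I(w)=\int_{\RR^d}\int_{\SS^4}w(u)\,e\bigl(y\cdot(u_1+\dots+u_4)\bigr)\,du\,dy .
\]

\begin{theorem}\label{thm:corr}
For each $d\geq5$ there is $\delta>0$ such that, for every fixed weight $w$,
\[
\sum_{\Xcal(4)}w(\mu/\sqrt m)=I(w)\frac{\Ncal^4}{m^{d/2}}\sum_\xi c(\xi)^4+O(\Ncal^2m^{-\delta}).
\]
\end{theorem}

The error here is smaller than the number of degenerate correlations. The next proposition links this result to the variance.

\begin{proposition}\label{prop:main}
Let $d\geq5$ and let $w_4$ be the weight in \eqref{eq:w4}. For some $\delta>0$,
\[
\Var(\Vcal)=\frac{\Gcal_d^2m}d\biggl(\frac1{\Ncal^4}\sum_{\Ccal(4)}w_4(\mu/\sqrt m)
+\frac1{m^{d/2}}\sum_{j\geq3}\bb_{2j}\sum_\xi c(\xi)^{2j}+O\Bigl(\frac{m^{-\delta}}{\Ncal^2}\Bigr)\biggr).
\]
\end{proposition}

Isolating the fourth chaos follows \cite{MPRW,Ca}, and our description of $r$ near rational points is a variant of Magyar's \cite{Ma}. Siegel's mass formula was applied to correlations on spheres by Bourgain and Demeter \cite{BD2}, who obtained upper bounds. We evaluate the resulting sum asymptotically, which for $d=5$ requires the Kuznetsov formula. For $d\geq9$ we must also separate $\ZZ^d$ from the other classes in its genus. For this we control theta series by successive minima, an idea familiar from the work of G\"otze \cite{Go}. We do not treat $d=4$, where the two terms of Theorem~\ref{thm:main} are no longer separated by a power of $m$.

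\section{Lattice Points on Spheres and Linear Correlations}

Throughout, $m$ is large and
\[
k=d/2,\qquad P=\sqrt m,\qquad\text{so that}\qquad \Ncal\asymp P^{2k-2}.
\]
The positive constants $\delta,c_0$ depend on $d$, the number $\eps>0$ is arbitrarily small, and all three may change between occurrences. A quantity is \emph{negligible} if it decays faster than any power of $m$. The symbol $\partial$ stands for a fixed monomial in the operators $P^{-1}\partial/\partial x_i$. We put $r_0(y)=\int_\SS e(u\cdot y)\,du$; this function and its derivatives are $O((1+|y|)^{1/2-k})$. Finally, let
\[
\langle q\rangle=\gcd(q,2^qm),\qquad \omega(q)=q^{1/2-k}\langle q\rangle^{1/2}\leq q^{1-k}.
\]
Then $\sum_{q\leq Q}\langle q\rangle/q\ll(mQ)^\eps$ and $\sum_qq^{d+\eps}\omega(q)^4\ll m^{2\eps}$.

Let $\Lambda\subset\RR^d$ be a lattice in the genus of $\ZZ^d$. An isometry $\Lambda\otimes\widehat\ZZ\cong\widehat\ZZ^d$ identifies $\QQ\Lambda/\Lambda$ with $(\QQ/\ZZ)^d$. We write $q(\xi)$ for the order of $\xi$ in this group, and $\avg$ for the mean over the genus with Siegel's weights. Define
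\[
\theta(\alpha,x)=\sum_{n\in\Lambda}e^{-2\pi(1/m-i\alpha)(|n|^2-m)}e(n\cdot x),\qquad
S_\Lambda(x)=\int_0^1\theta(\alpha,x)\,d\alpha=\sum_{\substack{\mu\in\Lambda\\|\mu|^2=m}}e(\mu\cdot x).
\]
For $(a,q)=1$ let $g(a/q,\xi)$ be the mean of $e(a(|n|^2-m)/q+\xi\cdot n)$ over $n\in\Lambda$. This Gauss sum is $\OO$-invariant in $\xi$, is $O(q^{-k})$, and vanishes unless $q(\xi)\mid q$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\theta\Bigl(\frac aq+\beta,x\Bigr)=\sum_{\xi\in q^{-1}\Lambda}g\Bigl(\frac aq,\xi\Bigr)f_\beta(x-\xi),\qquad
f_\beta(x)=\frac{e^{2\pi mz-\pi|x|^2/(2z)}}{(2z)^k},
\end{equation}
where $z=1/m-i\beta$. With $b=1+m|\beta|$ and $\sigma_\infty=\pi^km^{k-1}/\Gamma(k)$, we have
\begin{equation}\label{eq:f}
\partial f_\beta(x)\ll P^{2k}b^{-k}e^{-m|x|^2/b^2},\qquad \int_\RR f_\beta(x)\,d\beta=\sigma_\infty r_0(Px).
\end{equation}

We use Kloosterman's estimate for the Farey dissection of order $\lfloor P\rfloor$ (see \cite[\S20.4]{IK}):
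\begin{equation}\label{eq:kloos}
\sum_ag(a/q,\xi)\ll q^\eps\omega(q).
\end{equation}
Here $a$ runs either over all reduced residues, or over those for which $a/q+\beta$ lies on the Farey arc of $a/q$, for a given $\beta$. The latter condition is automatic if $|\beta|\leq1/(2qP)$, and it forces $qb\ll P$. In particular,
\begin{equation}\label{eq:sigma}
\hs(\xi):=\sigma_\infty\sum_{\alpha\in\QQ/\ZZ}g(\alpha,\xi)\ll\Ncal q(\xi)^\eps\omega(q(\xi)).
\end{equation}
This is the Fourier transform of a measure $\sigma$ on $\{y\in\widehat\ZZ^d:|y|^2=m\}$, namely $\sigma_\infty$ times the product of the $p$-adic density measures. The Siegel--Weil formula \cite{Si,We} states that
\begin{equation}\label{eq:SW}
\avg\sum_\xi\varphi(\xi)S_\Lambda(\xi)=\sum_\xi\varphi(\xi)\hs(\xi)
\end{equation}
for every finitely supported $\OO$-invariant $\varphi$. For $d\leq8$ the genus has one class \cite{Kn}, so in these dimensions $c=\hs/\Ncal$ is a product of local factors.

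\begin{lemma}\label{lem:approx}
For $x\in\RR^d$, let $h=h(x)\ll P$ be the minimum of $q(\xi)(1+P|x-\xi|)$ over $\xi\in\QQ\Lambda$, and let $\xi$ attain it. Then
\[
\partial S_\Lambda(x)=\hs(\xi)\,\partial\bigl[r_0(P(x-\xi))\bigr]+O\bigl(\Ncal P^{-1/2+\eps}\max(h,P/h)^{2-k}\bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:poisson} on each Farey arc, and give a pair $(q,\xi')$ with $q\xi'\in\Lambda$ the height $H=q(1+P|x-\xi'|)$. By \eqref{eq:f} and \eqref{eq:kloos} this pair contributes
\[
\ll\Ncal P^\eps(\langle q\rangle/q)^{1/2}H^{1-k}e^{-c_0H^2/P^2}.
\]
The pairs with $H\gg P$ give $O(\Ncal P^{3/2-k+\eps})$ in total. The same error arises when the terms with $\xi'=\xi$ are completed to all $q$ and all $\beta\in\RR$, and this produces the main term.

Since $|\xi-\xi'|\geq1/(q\,q(\xi))$, a pair with $\xi'\neq\xi$ has height at least $\max(h,P/2h)$. Suppose there is such a pair of height at most $H\leq c_0P$. Among the pairs of height at most $H$, each $q$ occurs at most once. For a suitable coordinate with respect to a basis of $\Lambda$, the integer points $(q,q\xi'_i)$ span the plane, and they lie in a symmetric parallelogram of area $O(H^2/P)$. Hence there are $O(H^2/P)$ pairs. By Cauchy--Schwarz, those of height $\asymp H$ contribute $O(\Ncal P^{-1/2+\eps}H^{2-k})$. We conclude by summing dyadically.
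\end{proof}

\begin{lemma}\label{lem:c}
We have $\Ncal c(\xi)-\hs(\xi)\ll\Ncal P^{3/2-k+\eps}q^\eps\omega(q)$, where $q=q(\xi)$.
\end{lemma}

\begin{proof}
Partition the support of $\sigma$ into cells. A cell consists of the points $ty$, where $t^2\mid m$ is fixed and $y$ is primitive and lies in a fixed class modulo $4$.

Each cell lies in one $\OO$-orbit. At odd primes this is Witt's theorem. At $2$, suppose that $y\equiv y'\pmod4$, $|y|^2=|y'|^2$ and $y_1$ is odd. Change the sign of $y_1'$ to get $y''$. Then $(y-y'')/2$ has odd norm, so the reflection in it is integral, and it sends $y$ to $y''$.

Detect primitivity at odd primes by a M\"obius sum over $s$, and the class modulo $4$ by additive characters. Division by $ts$ turns the restriction of $\sigma$ to $ts\widehat\ZZ^d$ into the measure $\sigma$ belonging to $m/(ts)^2$. By Hensel's lemma, a non-empty cell has mass $\asymp(P/t)^{2k-2}$. Lemma~\ref{lem:approx}, applied at points of $\frac14\ZZ^d$, shows that the number of points of $\Ecal$ in the cell is its mass times $1+O((P/t)^{3/2-k+\eps})$. By \eqref{eq:sigma}, the Fourier transform of the restriction of $\sigma$ to the cell is
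\[
\ll\sum_{s\mid m}\Ncal(ts)^{2-2k}\,q^\eps(ts)^{k-1/2}\omega(q)\ll\Ncal t^{3/2-k}(mq)^\eps\omega(q).
\]
Multiply this by the relative error, sum over the $O(m^\eps)$ cells, and average over $\OO$.
\end{proof}

\subsection{Linear correlations}
Fix a weight $w$. Let $Q_\Lambda$ be the sum of $w(\mu/P)$ over the $4$-correlations of vectors of norm $m$ in $\Lambda$, and let $Q^*_\Lambda$ be the sum over the non-degenerate ones. The degenerate correlations form three families, which overlap in $O(\Ncal)$ elements. So Lemma~\ref{lem:approx} at $x=0$ gives
\begin{equation}\label{eq:deg}
Q_\Lambda-Q_\Lambda^*=\Ncal^2\bigl(D(w)+O(m^{-\delta})\bigr),
\end{equation}
where $D(w)$ is the integral over $\SS^2$ of $w(u,-u,u',-u')+w(u,u',-u,-u')+w(u,u',-u',-u)$. The next two lemmas are proved in sections~\ref{S4} and~\ref{S5}.

\begin{lemma}\label{lem:genus}
We have $\sum_\xi\hs(\xi)^4\ll\Ncal^4$ and
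\[
\avg Q^*_\Lambda=I(w)m^{-k}\sum_\xi\hs(\xi)^4+O(\Ncal^2m^{-\delta}).
\]
If $w$ is non-negative and not identically zero on $\{u\in\SS^4:\sum u_i=0\}$, then $I(w)>0$.
\end{lemma}

\begin{lemma}\label{lem:class}
We have
\[
Q_{\ZZ^d}-\avg Q_\Lambda=4I(w)m^{-k}\sum_\xi\hs(\xi)^3\bigl(\Ncal c(\xi)-\hs(\xi)\bigr)+O(\Ncal^2m^{-\delta}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
By \eqref{eq:sigma} and Lemma~\ref{lem:c},
\[
\sum_\xi\bigl|(\Ncal c)^4-\hs^4-4\hs^3(\Ncal c-\hs)\bigr|\ll\Ncal^4P^{3-2k+\eps}\ll m^k\Ncal^2P^{-1+\eps}.
\]
Now add the formulas of Lemmas~\ref{lem:genus} and~\ref{lem:class} and use \eqref{eq:deg}.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

\subsection{Kac--Rice formulas}
Put $v(u)=(1,i\sqrt d\,u)^t$. The vector $(F,\sqrt{d/E}\,\nabla F)$ is standard Gaussian at each point. Its covariance function and the Euclidean analogue are
\[
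J(x)=\frac1\Ncal\sum_{\mu\in\Ecal}e(\mu\cdot x)\,v(\mu/P)v(\mu/P)^*,\qquad
J_0(y)=\int_\SS e(u\cdot y)\,v(u)v(u)^*\,du.
\]
For a matrix $J$ of operator norm $\|J\|<1$, let $\phi_\Sigma$ be the centred Gaussian density with covariance $\Sigma=\Sigma(J)=\left(\begin{smallmatrix}I&J\\J^t&I\end{smallmatrix}\right)$, and set
\[
\Psi(J)=\frac{4\pi^2}{\Gcal_d^2}\int_{\RR^{2d}}|z||z'|\,\phi_\Sigma(0,z,0,z')\,dz\,dz'.
\]
Conditioning does not increase variances, so $\Psi(J)\ll(1-J_{00}^2)^{-1/2}$, where $J_{00}$ is the top left entry. The Kac--Rice formula \cite[Lemma~3.1]{CL} reads
\begin{equation}\label{eq:KR}
\Var(\Vcal)=\frac{\Gcal_d^2m}d\int_{\TT^d}\bigl(\Psi(J(x))-1\bigr)\,dx.
\end{equation}

The function $\Psi$ is holomorphic on the complex ball $\|J\|<1$. By Mehler's formula, its homogeneous part of degree $j$ is $\Psi_j(J)=j!\langle\tau_j,J^{\otimes j}\tau_j\rangle$. Here $\tau_j$ is the symmetric tensor of the term of degree $j$ in
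\[
e^{-s^2/2}\,\frac{\EE|Z+z|}{\EE|Z|}=e^{-s^2/2}\Bigl(1+\frac{|z|^2}{2d}-\frac{|z|^4}{8d(d+2)}+\cdots\Bigr),\qquad(s,z)\in\RR\times\RR^d,
\]
and $Z$ is standard Gaussian in $\RR^d$. Only even $j$ occur. Since $\tau_2(v(u),v(-u))=0$, the integral of $\Psi_2(J(x))$ vanishes. The integral of $\Psi_4(J(x))$ is $\Ncal^{-4}\sum_{\Ccal(4)}w_4(\mu/P)$, where
\begin{equation}\label{eq:w4}
w_4(u):=24\,\tau_4(v(u_1),\dots,v(u_4))^2=\frac1{24}\Bigl(1-\frac d{d+2}\sum_{j=2}^4(u_1\cdot u_j)^2\Bigr)^2,
\end{equation}
and the second equality holds for unit vectors with sum zero.

For $j\geq2$ define
\begin{equation}\label{eq:b}
\bb_{2j}=\int_{\RR^d}\Psi_{2j}(J_0(y))\,dy .
\end{equation}
The integrand is integrable and positive definite, so $\bb_{2j}\geq0$. Also $\bb_4=I(w_4)$. For $y\neq0$ we have $\|J_0(y)\|<1$, because $e(u\cdot y)$ is not a ratio of affine functions on $\SS$. With $\Psi^\sharp=\Psi-1-\Psi_2-\Psi_4$, we obtain
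\begin{equation}\label{eq:sharp}
\int_{\RR^d}\Psi^\sharp(tJ_0(y))\,dy=\sum_{j\geq3}\bb_{2j}t^{2j}<\infty\qquad(-1\leq t\leq1).
\end{equation}
For $|t|<1$, termwise integration is justified by Cauchy's estimates. The endpoints follow by monotone convergence on the right and dominated convergence on the left, since $\Psi(tJ_0(y))\ll1/|y|$ near $0$.

It remains to integrate $\Psi^\sharp(J(x))$. The set $\mathfrak M=\{x:h(x)<\sqrt P/2\}$ is the disjoint union of the balls
\[
x=\xi+y/P,\qquad h=q(\xi)(1+|y|)<\sqrt P/2.
\]
On such a ball put $J_1=c(\xi)J_0(y)$. Lemmas~\ref{lem:approx} and~\ref{lem:c} give
\[
J(x)-J_1\ll\Delta:=P^{3/2-k+\eps}h^{k-2},\qquad \|J_1\|+\Delta\ll P^\eps h^{1-k}.
\]
We claim that, on $\mathfrak M$,
\begin{equation}\label{eq:taylor}
\Psi^\sharp(J(x))=\Psi^\sharp(J_1)+d\Psi^\sharp_{J_1}(J(x)-J_1)+O\bigl(P^\eps\Delta^2h^{4-4k}(1+|y|^{-1})\bigr).
\end{equation}

\subsection{The singular set}
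The singular set consists of the balls $|y|\leq1$ about $0$ and $\xi_0=(\frac12,\dots,\frac12)$. Since $r(\xi_0+x)=(-1)^mr(x)$ and $\OO$ fixes $\xi_0$, we need only prove \eqref{eq:taylor} on the ball about $0$.

The quadratic form $\Sigma(J(x))$ is the mean over $u\in\Ecal/P$ of $|f(u)|^2$, where $f$ ranges over the functions $(a\cdot v(u))e(u\cdot y)+a'\cdot v(u)$. The form $\Sigma(J_1)$ is the corresponding mean over $\SS$. Rotate so that $y=(\rho,0,\dots,0)$. By taking divided differences, we find a basis of the complex span of these functions that is smooth in $\rho\in[0,1]$ and equals $1,u_i,u_1u_i,u_1^3$ at $\rho=0$. These polynomials are linearly independent on $\SS$. By compactness, each $C^s$-norm of $f$ is $O_s(\|f\|_2)$, uniformly in $y$.

The points of $\Ecal/P$ equidistribute against smooth functions with error $O(P^{3/2-k+\eps})$ times a fixed $C^s$-norm \cite[Lemma~2.1]{CL}. Hence, as quadratic forms,
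\[
|\Sigma(J(x))-\Sigma(J_1)|\ll\Delta\,\Sigma(J_1).
\]
For complex $|t|\leq c_0/\Delta$, the density belonging to $J_1+t(J(x)-J_1)$ is therefore holomorphic in $t$ and $O(\phi_{2\Sigma(J_1)})$. So $\Psi$ is $O(\Psi(J_1))=O(1/|y|)$ on this disc, and Cauchy's estimate gives \eqref{eq:taylor}.

\subsection{The non-singular set}
Here \eqref{eq:taylor} is Taylor's formula for a function vanishing to order six, provided that $\|J_1\|\leq1-c_0$. This is clear for $|y|\geq1$, and the next lemma covers $|y|\leq1$.

\begin{lemma}
If $\xi\neq0,\xi_0$, then $|c(\xi)|\leq1-c_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma} and Lemma~\ref{lem:c} we may assume that $q(\xi)$ is bounded. As $d\geq5$, the congruence $|y|^2\equiv m\pmod8$ has a solution with both odd and even entries. By the proof of Lemma~\ref{lem:c}, a positive proportion of the $\mu\in\Ecal$ are primitive and have entries of both parities. For such $\mu$, signed permutations at each prime show that the differences of points of $\OO\mu$ generate $\{n\in\widehat\ZZ^d:2\mid\sum n_i\}$ topologically. Thus $e(\xi\cdot n)$ is not constant on $\OO\mu$. Its mean there is a mean over a group of bounded order, so it has modulus at most $1-c_0$. Finally, $c(\xi)$ is the average of these means over $\mu\in\Ecal$.
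\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
The set $\{h\leq H\}$ has measure $O(H^{2k+1}P^{-2k})$. So the error in \eqref{eq:taylor} integrates over $h\asymp H$ to $O(P^{3-4k+\eps}H)$, and over $\mathfrak M$ to $O(\Ncal^{-2}P^{-1/2+\eps})$.

The linear term integrates to exactly zero. Indeed, by rotation invariance,
\[
\varphi(t,\rho)=\int_{|y|=\rho}d\Psi^\sharp_{tJ_0(y)}\bigl(e(u\cdot y)v(u)v(u)^*\bigr)\,dy
\]
does not depend on $u\in\SS$. The integral of the linear term over $|y|=\rho$ is therefore $\varphi(c(\xi),\rho)(r(\xi)-c(\xi))$. This sums to zero over each $\OO$-orbit, and $q(\xi)$ is constant on orbits.

In the first term of \eqref{eq:taylor} we extend the range to all $\xi$ and all $y\in\RR^d$. As $\|J_1\|^6\ll h^{6-6k+\eps}$, this costs $O(\Ncal^{-2}P^{-1/2+\eps})$. By \eqref{eq:sharp}, the result is the sum over $j\geq3$ in the proposition.

Outside $\mathfrak M$, Lemma~\ref{lem:approx} gives $\|J(x)\|\ll P^{-1/2+\eps}h^{2-k}$, and $\Psi^\sharp(J)\ll\|J\|^6$. On the set $h\asymp Y\sqrt P$ we use either Parseval's bound $\int\|J\|^2\ll1/\Ncal$ or the measure of the set. Its contribution is
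\[
\ll\Ncal^{-2}P^\eps\min\bigl(Y^{8-4k},P^{-1/2}Y^{13-4k}\bigr)\ll\Ncal^{-2}P^{-1/5+\eps}.
\]
The proposition now follows from \eqref{eq:KR}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a degenerate quadruple built from $\pm u,\pm u'$, formula \eqref{eq:w4} gives $w_4=(1-d(u\cdot u')^2)^2/(6(d+2)^2)$. The second and fourth moments of $u\cdot u'$ are $1/d$ and $3/(d(d+2))$, so $D(w_4)=(d-1)/(d+2)^3$. Inserting \eqref{eq:deg} and Theorem~\ref{thm:corr} into Proposition~\ref{prop:main} gives the expansion. By Lemmas~\ref{lem:c} and~\ref{lem:genus} and by \eqref{eq:sharp}, we have $0<\bb_4\leq\mathfrak S_d(m)\ll\sum_\xi c(\xi)^4\ll1$.
\end{proof}

\section{Proof of Lemma \ref{lem:genus}}\label{S4}

Three vectors extend to a $4$-correlation exactly when their Gram matrix $T$ satisfies
\[
T_{ii}=m,\qquad(T_{23},T_{13},T_{12})=(A-m,B-m,C-m),\qquad A+B+C=2m.
\]
The vectors $\mu_2+\mu_3$, $\mu_1+\mu_3$, $\mu_1+\mu_2$ are then orthogonal, with norms $2A,2B,2C$. So $\det T=2ABC$, and non-degeneracy means that $A,B,C>0$. Sums over $T$ run over these positive triples.

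By Siegel's theorem \cite{Si}, the genus average of the number of representations of $T$ is $\alpha_\infty(T)\prod_p\alpha_p(T)$. The factors are the local densities of the Gram map, and $\alpha_\infty(T)$ is a constant times $(\det T)^{k-2}$. Write $w\alpha_\infty=m^{3k-6}W(A/m,B/m)$, with $W=0$ outside the triangle $A,B,C>0$.

For $R=\sum_{i\leq j\leq3}R_{ij}n_in_j$ with coefficients in $\QQ/\ZZ$, let $\gs(R)$ be the mean of $e(R(n))$ over $\ZZ^3$, and let $\langle R,T\rangle=\sum_{i\leq j}R_{ij}T_{ij}$. Put
\[
\gamma_q(T)=\sum_{R\text{ of order }q}\gs(R)^de(-\langle R,T\rangle).
\]
This is multiplicative in $q$, and $\alpha_p=\sum_{j\geq0}\gamma_{p^j}$. It has period $q$ in $(A,B)$, and we denote its Fourier coefficients by $\widehat\gamma_q(h)$, $h\in\ZZ^2$. We shall prove that
\begin{equation}\label{eq:goal}
\sum_TW\prod_p\alpha_p(T)=m^2\widehat W(0)\sum_q\widehat\gamma_q(0)+O(m^{4-k-\delta}).
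\end{equation}

\subsection{Local densities}

\begin{lemma}\label{lem:local}
Let $q=p^j$ with $j\geq1$.
\begin{enumerate}
\item[(i)] The sum of $|\gs(R)|^d$ over the $R$ of order $q$ with $R_{23}-R_{12}$ and $R_{13}-R_{12}$ prescribed is $O(jq^{1-k})$. In particular, $\widehat\gamma_q(h)\ll jq^{1-k}$.
\item[(ii)] If $p\nmid2m$, then $\widehat\gamma_p(h)\ll p^{1/2-k}$.
\item[(iii)] We have $\gamma_q(T)\ll jq^{3/2-k}\bigl((A,q)(B,q)(C,q)\bigr)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substitute $n=(y+z-x,z+x-y,x+y-z)$ in $R$, and write the Hessian as $M/q'$ in lowest terms. This is a bijection with $q'=q$ for odd $p$. For $p=2$ it has bounded fibres and $q'\asymp q$, so we may take $q'=q$ in all cases. Weyl differencing gives $|\gs(R)|^2\leq1/\nu(M)$, where $\nu(M)$ is the size of the image of $M$ modulo $q$. The diagonal of $M$ is $(t+h_1,t+h_2,t)$ with $h_1,h_2$ fixed.

Suppose first that a diagonal entry, say $t$, is a unit. Then $\nu(M)=q\nu(M')$, where $M'$ is the $2\times2$ Schur complement. Given $M'$ and $t$, the congruence $M_{i3}^2\equiv t(t+h_i-M'_{ii})$ has $O((t+h_i-M'_{ii},q)^{1/2})$ solutions for $i=1,2$, and $M_{12}$ is then determined. By Cauchy--Schwarz in $t$, each $M'$ arises $O(jq)$ times. There are $O(p^{2a+b})$ matrices $M'$ with image $\ZZ/p^a\times\ZZ/p^b$, $a\geq b$. Hence $\sum\nu(M')^{-k}\ll1$, and this case gives $O(jq^{1-k})$.

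Otherwise an off-diagonal entry, say $M_{12}$, is a unit, and the upper $2\times2$ block is invertible. Then $\nu(M)=q^3/(s,q)$, where $t-s$ is a binary form of unit determinant in $M_{13},M_{23}$. A proportion $O((i+1)p^{-i})$ of the $O(q^4)$ matrices have $p^i\mid s$. So this case gives $O(jq^{3-2k})$.

(ii) There are $O(p^3)$ matrices $M$ of rank two and $O(p^4)$ of rank three. They contribute $O(p^{3-2k}+p^{4-3k})$, which suffices as $k\geq5/2$. Let $\chi$ be the Legendre symbol. Up to a unimodular factor and an error $O(p^{-k})$, the matrices of rank one contribute
\[
p^{-k}\sum_{t\bmod p}\chi(t)^d\bigl(1+\chi(t^2+h_1t)\bigr)\bigl(1+\chi(t^2+h_2t)\bigr)e(-\bar2mt/p).
\]
This is $O(p^{1/2-k})$ by Weil's bound.

(iii) Given $R$, choose $n_0$ such that $R(n_0)$ has order $q$. The substitution $n\mapsto n+(u\cdot n)n_0$ is invertible when $p\nmid1+u\cdot n_0$. It turns $\langle R,T\rangle$ into a quadratic polynomial in $u$ with leading part $R(n_0)u^tTu$. The mean of $e(-\langle R,T\rangle)$ over these $u$ is $O(q^{-3/2}|\ker(T\bmod q)|^{1/2})$, by the standard bound for Gauss sums. This bound is $GL_3(\ZZ/q)$-invariant in $T$, so it also holds for the mean over the whole $GL_3(\ZZ/q)$-orbit of $R$, on which $\gs$ is constant. Finally, $|\ker(T\bmod q)|\ll(A,q)(B,q)(C,q)$, and $\sum_R|\gs(R)|^d\ll jq^{3-k}$ by (i).
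\end{proof}

We can now deduce Lemma~\ref{lem:genus} from \eqref{eq:goal}. The forms contributing to $\sum_q\widehat\gamma_q(0)$ are $R=\sum_{i\leq4}\alpha_in_i^2$, where $n_4=-n_1-n_2-n_3$. Each arises from two $\alpha\in(\QQ/\ZZ)^4$, and its term equals $\sum_\xi\prod_ig(\alpha_i,\xi)$. Sum over $\alpha$ with denominators dividing $Q!$ and let $Q\to\infty$, using (i) and \eqref{eq:kloos}. This gives
\[
\sigma_\infty^{-4}\sum_\xi\hs(\xi)^4=2\sum_q\widehat\gamma_q(0)\ll1.
\]
Next, push forward $w\,dn_1dn_2dn_3$ on $\RR^{3d}$ by $(|n_i|^2)_{i\leq4}$. Computing its continuous density at $(m,m,m,m)$ through $T$, and also by Fourier inversion, gives
\[
\tfrac12m^{3k-4}\widehat W(0)=\sigma_\infty^4m^{-k}I(w).
\]
These two identities and \eqref{eq:goal} imply all parts of Lemma~\ref{lem:genus}.

If $p\nmid2ABC$, then $\gamma_{p^j}=0$ for $j\geq2$. The orders of the finite orthogonal groups give
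\begin{equation}\label{eq:good}
\gamma_p\ll p^{-2}\quad(d\geq6),\qquad \gamma_p=\chi_T(p)/p+O(p^{-4})\quad(d=5),
\end{equation}
where $\chi_T$ is the character of $\QQ(\sqrt{-2ABC})$. For the other primes we use (iii), noting that $(A,q)(B,q)(C,q)\leq q\,(G,q^2)$ with $G=\gcd(AB,BC,CA)$.

\begin{lemma}\label{lem:G}
We have $\sum_TG^{2/3}\ll m^{2+\eps}$, and $\sum_TG\,|L(s,\chi_T)|^4\ll m^{3+\eps}|s|^2$ for $\frac12\leq\Re s\leq1$.
\end{lemma}

\begin{proof}
Let $t=(A,B,C)$, which divides $2m$, and $G'=(A,B)(B,C)(C,A)/t^3$. Then $G=t^2G'$ and $t^3G'^2\mid ABC$, so $G'\leq(2m/t)^{3/2}$. Given $t$ and $A$, there are $O(m^\eps)$ choices for the three pairwise gcds, since $(B,C)\mid2m-A$. They fix $B/t$ modulo $G'$. The first bound follows because $G'^{2/3}(m/(tG')+1)\ll m/t$.

Given $t$ and $G'$, the integer $2ABC/(tG')^2$ determines $\chi_T$, and it determines $T$ up to $O(m^\eps)$ choices. Heath-Brown \cite[Theorem~2]{HB} proved that the sum of $|L(s,\chi)|^4$ over real primitive $\chi$ of conductor $1<Q'\leq Q$ is $O((Q|s|)^{1+\eps})$. So the second sum is $\ll|s|^2\sum_{t,G'}t^2G'\,m^{3+\eps}/(tG')^2$, as required.
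\end{proof}

\subsection{Poisson summation}
Near a vertex of the triangle, $W$ is a smooth function times $x_+^{k-2}y_+^{k-2}$ in suitable unimodular coordinates. Hence $\widehat W$ is bounded by a sum of three terms of the form $(1+|\zeta_1|)^{1-k}(1+|\zeta_2|)^{1-k}$ in the dual coordinates. It follows that $\sum_{h\neq0}|\widehat W(mh/q)|$ is $O((q/m)^{k-1})$ for $q\leq m$ and $O((q/m)^2)$ for $q>m$.

Let $\mathrm{sq}(q)$ be the squareful part of $q$. Lemma~\ref{lem:local} gives
\[
\sum_{q\asymp Y}\max_h|\widehat\gamma_q(h)|\ll Y^{1/2-k+\eps}\sum_{q\asymp Y}\mathrm{sq}(q)^{1/2}\bigl(q/\mathrm{sq}(q),2m\bigr)^{1/2}\ll Y^{3/2-k}(mY)^\eps.
\]
Let $X\geq m$, and let $\varphi_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Poisson summation in $(A,B)$ yields
\begin{equation}\label{eq:head}
\sum_TW\sum_q\gamma_q(T)\varphi_0(q/X)=m^2\widehat W(0)\sum_q\widehat\gamma_q(0)+O\bigl((m^{7/2-k}+X^{7/2-k})X^\eps\bigr).
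\end{equation}

If $d\geq6$, then (iii) and \eqref{eq:good} give $\sum_q|\gamma_q(T)|q^{1-\eps}\ll m^\eps G^{1/2}$. By Lemma~\ref{lem:G}, the terms $q>X$ contribute $O(m^2X^{-1+\eps})$. Taking $X=m^{4/3}$ for $d=6$ and $X=m^d$ for $d\geq7$ proves \eqref{eq:goal}.

\subsection{Dimension five}
Fix a small $\eta>0$ and use \eqref{eq:head} with $X=m^{3/2-\eta^2}$. What remains is a sum of smooth dyadic blocks
\[
\Bcal(X)=\sum_TW\sum_q\gamma_q(T)\varphi(q/X),\qquad X\geq m^{3/2-\eta^2},
\]
and we must show that their total is $O(m^{3/2-\delta})$.

We first express $\chi_T$ through Kloosterman sums, by a device of Kuznetsov and Bykovskii (see \cite{SY}). Put $n=B+C$ and $t=B-C$. For $(q,2A)=1$ let
\[
\kappa_q=\Bigl(\frac{2A}q\Bigr)\frac1{q^2}\sum_{h\bmod q}S(h^2,n^2;q)\,e\Bigl(\frac{2ht}q\Bigr)
=\Bigl(\frac{2A}q\Bigr)\frac{\varepsilon_q}{q^{3/2}}\sum_{x\bmod q}\Bigl(\frac xq\Bigr)e\Bigl(\frac{4BCx}q\Bigr),
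\]
where $\varepsilon_q\in\{1,i\}$ is the sign of the Gauss sum. Put $\kappa_q=0$ for other $q$. The second expression shows that $\kappa_q$ is multiplicative and that $|\kappa_q|\leq(BC,q)^{1/2}/q$. It also shows that $\kappa_p=(\frac{-2ABC}p)/p$, and that $\kappa_{p^j}=0$ if $j\geq2$ and $p\nmid BC$.

Define a multiplicative function by $\tilde\gamma_{p^j}=\gamma_{p^j}-\kappa_{p^j}$ for $j\geq1$. Then
\begin{equation}\label{eq:block}
\Bcal(X)=\sum_TW\sum_\ell\tilde\gamma_\ell\sum_{(q,\ell)=1}\kappa_q\,\varphi(\ell q/X).
\end{equation}
If an odd $p$ divides $ABC$ exactly once, then $\gamma_p=-p^{-4}$, since a non-degenerate ternary form over $\mathbb F_p$ has $p^2$ zeros. Together with (iii) and \eqref{eq:good} this gives
\begin{equation}\label{eq:ell}
\sum_\ell|\tilde\gamma_\ell|\ell^{1/2-\eps}\ll m^\eps G^{1/2},\qquad
\sum_\ell|\tilde\gamma_\ell|\ell^{5/8}\ll m^\eps\,\mathrm{sq}(ABC)^{1/2}.
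\end{equation}
For $\Re s\geq-1/2+\eps$, the series $\sum_{(q,\ell)=1}\kappa_qq^{-s}$ equals $L(1+s,\chi_T)$ times a holomorphic function of size $(m\ell)^{o(1)}$. Apply Mellin inversion, then H\"older's inequality with exponents $\frac83,\frac83,4$, and then Lemma~\ref{lem:G}. We find that any set $\mathcal T$ of triples, with any range of $\ell$, contributes
\begin{equation}\label{eq:holder}
\ll X^{-1/2+\eps}m^{9/4}\bigl(|\mathcal T|/m^2\bigr)^{3/8}
\end{equation}
to \eqref{eq:block}. This settles the blocks with $X>m^{3/2+\eta^2}$.

For the other blocks we make three reductions, each at a cost of $O(m^{3/2+\eta^2-c_0\eta})$.
\begin{itemize}
\item We restrict to $\ell\leq m^{16\eta}$. Only $O(m^{2-c_0\eta})$ triples have $\mathrm{sq}(ABC)>m^\eta$, because $\mathrm{sq}(ABC)\leq\mathrm{sq}(A)\,\mathrm{sq}(B)\,\mathrm{sq}(C)\,G^3$. For these we use \eqref{eq:holder}, and for the others the second bound in \eqref{eq:ell}.
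\item We keep only those $A$ with $(A,n)\leq m^\eta$ and $\mathrm{sq}(n)\leq m^\eta$.
\item We cut $W$ off smoothly to $A,B,C\geq m^{1-\eta}$.
\end{itemize}

Fix $A$ and $\ell$. The weight is now a smooth function $W_A(t)$, supported in $|t|\leq2m$, with $j$-th derivative $O(m^{-j(1-\eta)})$. The function $f(t)=\tilde\gamma_\ell\mathbf 1_{t\equiv n\,(2)}$ has period $2\ell$ and size $\ell^{O(1)}$. It is even, by the symmetry between $B$ and $C$. Poisson summation in $t$ turns the sum over $t$ and $q$ into
\[
\sum_{(q,2A\ell)=1}\Bigl(\frac{2A}q\Bigr)\frac{\varphi(\ell q/X)}{q^2}\sum_{h\in\ZZ}\widehat f(h\bar q)\,S\bigl(\overline{16\ell^2}h^2,n^2;q\bigr)\,\widehat W_A\Bigl(\frac{-h}{2\ell q}\Bigr).
\]
The term $h=0$ involves Ramanujan sums and is $O(1)$. The terms with $|h|>m^{1/2+2\eta}$ are negligible.

Expand $q\mapsto\widehat f(h\bar q)$ in even characters modulo $2\ell$, split $h$ dyadically, and separate variables by Mellin inversion. Put $M=128A\ell^2=m^{1+O(\eta)}$. The remaining terms are at most $m^{-1/2+O(\eta)}$ times the supremum of sums
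\[
U=\biggl|\sum_{h\asymp H}a_h\sum_{(q,M)=1}\frac{\chi(q)}qS(\overline Mh^2,8An^2;q)\,\Phi\Bigl(\frac{\pi nh}{\ell q}\Bigr)\biggr|.
\]
Here $|a_h|\leq1$, $H\leq m^{1/2+2\eta}$, and $\chi$ is $(\frac{8A}\cdot)$ times an even character modulo $2\ell$. The function $\Phi$ is supported on a dyadic interval at $Hm^{-1/2+O(\eta)}$ and satisfies $x^j\Phi^{(j)}(x)\ll m^{O(j\eta)}$.

The sum over $q$ is $\sqrt M$ times the Kloosterman side of the Kuznetsov formula for $\Gamma_0(M)$, with even nebentypus, at the cusps $0$ and $\infty$ and the indices $h^2$ and $8An^2$ (see \cite{DI} and \cite[\S4]{Dr}; compare \cite{BlM}). Choose bases of the holomorphic, Maass and Eisenstein spectra consisting of eigenfunctions of the Hecke operators coprime to $M$. Let $\rho_0$ and $\rho_\infty$ be their normalised Fourier coefficients.

The Bessel transforms of $\Phi$ are negligible unless the spectral parameter is at most $m^{O(\eta)}$. Write $\sum^\flat$ for the sum and integral over that range. There the transforms are $\ll m^{O(\eta)}(1+m^{1/2}/H)^{7/32}$, by the Kim--Sarnak bound \cite{KS}. Hence
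\[
U\ll m^{\frac12+O(\eta)}\Bigl(1+\frac{m^{1/2}}H\Bigr)^{\frac7{32}}
\Bigl(\sum\nolimits^\flat\Bigl|\sum_h\overline{a_h}\rho_0(h^2)\Bigr|^2\Bigr)^{\frac12}
\Bigl(\sum\nolimits^\flat|\rho_\infty(8An^2)|^2\Bigr)^{\frac12}.
\]
At either cusp, and for indices $i\leq m^{O(1)}$, the Petersson and Kuznetsov formulas give
\begin{equation}\label{eq:mean}
\sum\nolimits^\flat\Bigl|\sum_iz_i\rho(i)\Bigr|^2\ll m^{O(\eta)}\Bigl(\sum_i|z_i|^2+\frac1M\sum_{i,i'}|z_iz_{i'}|(i,i')^{1/2}(ii')^{1/4}\Bigr).
\end{equation}
Indeed, $\chi$ is quadratic or trivial at primes not dividing $2\ell$. So the Weil--Sali\'e bound $(i,i')^{1/2}q^{1/2+\eps}$ holds, up to a factor $\ell^{O(1)}$, for the twisted Kloosterman sums to moduli $q\equiv0\pmod M$. The kernel that multiplies them is $\ll m^{O(\eta)}q^{-1}(\sqrt{ii'}/q)^{1/2+\eps}$.

By \eqref{eq:mean}, the first spectral sum is $\ll m^{O(\eta)}(H+H^3/M)\ll m^{O(\eta)}H$. For the second, write $n=n_0n_1$, where $n_1$ is the largest divisor of $n$ coprime to $M$. Our reductions give $n_0\leq m^{O(\eta)}$. The Hecke relation and \cite{KS} give $\rho_\infty(8An^2)\ll n_1^{7/32+\eps}|\rho_\infty(8An_0^2)|$. So the second spectral sum is $\ll m^{7/16+O(\eta)}$, again by \eqref{eq:mean}.

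Altogether $U\ll m^{31/32+O(\eta)}$. Summing over $A$ and $\ell$, the reduced block is $O(m^{47/32+O(\eta)})$. For small $\eta$ this proves \eqref{eq:goal}.\qed

\section{Proof of Lemma \ref{lem:class}}\label{S5}

For $d\leq8$ the left-hand side and the main term both vanish, so let $k\geq9/2$. For $\alpha\in\TT^4$ put
\[
\Theta_\Lambda(\alpha)=\sum_{\substack{n_j\in\Lambda\\n_1+\dots+n_4=0}}w(n/P)\prod_{j=1}^4e^{-2\pi(1/m-i\alpha_j)(|n_j|^2-m)},\qquad
\Xi=\Theta_{\ZZ^d}-\avg\Theta_\Lambda.
\]
Then $\Theta_\Lambda$ is a fixed linear combination of integrals $\int_{\RR^d/\Lambda}\prod_j\partial_j\theta(\alpha_j,x)\,dx$. We need $\int\Xi\,d\alpha$ up to $O(P^{4k-4-\delta})$.

Consider the rank six lattice of pairs $(u,l)$ with $u\in\ZZ^4$, $\sum u_j=0$ and $l\in\ZZ^4/\ZZ(1,1,1,1)$. Give it the norm
\[
\max\Bigl(P^{-1}\max_j|u_j|,\;P\max_{i,j}|(\alpha_iu_i-l_i)-(\alpha_ju_j-l_j)|\Bigr),
\]
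and let $\lambda_1\leq\lambda_2\leq\lambda_3$ be its first three successive minima. Note that $\lambda_1\geq1/P$.

\begin{lemma}\label{lem:theta}
We have $\lambda_3\ll1$ and $\Xi(\alpha)\ll P^{3k}(\lambda_1\lambda_2)^{-k}\exp(-c_0\lambda_3^{-2})$.
\end{lemma}

\begin{proof}
Let $Z$ be the matrix of the ternary form $2\sum_j(\alpha_j+i/m)u_j^2$. For $w=1$, the function $\Xi$ is a bounded multiple of a difference of degree three theta series at $Z$. These are Siegel modular forms of weight $k$ for a congruence subgroup. Their constant terms at every cusp are Gauss sums, which depend only on the genus (see \cite{Ki}). So all constant terms of the difference vanish.

Move $Z$ into Siegel's fundamental domain by $Sp_6(\ZZ)$, and let $y_1\geq y_2\geq y_3\gg1$ be the diagonal entries of the resulting imaginary part. The Fourier expansions give
\[
(\det\Im Z)^{k/2}|\Xi|\ll(y_1y_2y_3)^{k/2}e^{-c_0y_3},\qquad \det\Im Z\asymp P^{-6}.
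\]
Up to bounded index and equivalence of norms, our lattice is the symplectic lattice attached to $Z$. Hence $\lambda_j\asymp y_j^{-1/2}$, which proves the case $w=1$. A general weight acts as a polynomial in $m^{-1}\partial/\partial Z$. It is handled by Cauchy's formula on a polydisc of radius $c_0/m$, on which the minima vary by bounded factors.
\end{proof}

Fix a small $\kappa>0$ and put $\eta=\kappa^2$. We define two kinds of regions.
\begin{itemize}
\item $\Rcal_i$ is the set of $\alpha$ for which there are two independent vectors with $u_i=0$ and length at most $P^{-\eta}$. This condition does not involve $\alpha_i$.
\item $\Rcal_{12}$ is the set of $\alpha\notin\Rcal_3\cup\Rcal_4$ for which there is a non-zero vector with $u_3=u_4=0$ and length at most $P^{\kappa-1}$. The other $\Rcal_{ij}$ are defined by symmetry.
\end{itemize}
The $\Rcal_{ij}$ are pairwise disjoint, as section~\ref{sec:two} shows. On any other intersection of two regions we have $\lambda_3\leq P^{-\eta}$, so $\Xi$ is negligible there. We may therefore treat the regions separately.

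\subsection{The main term}
On $\Rcal_4$, normalise $l_4=0$. For $j\leq3$, the components $(u_j,l_j)$ of the short vectors are short in a planar lattice of covolume one. So they are multiples of a single primitive vector $(q_j,a_j)$. Write $\alpha_j=a_j/q_j+\beta_j$ and $b_j=1+m|\beta_j|$. The lengths are $\asymp P^{-1}\max_j|u_j|b_j$ and do not depend on the $a_j$. Thus $\Rcal_4$ is a disjoint union, over $(a_j/q_j)\in(\QQ/\ZZ)^3$, of sets of the form $\beta\in\Omega(q)$, $\alpha_4\in\TT$.

Insert \eqref{eq:poisson} for $j\leq3$. A term is negligible unless $|x-\xi_j|\leq b_jP^{\eta/2-1}$ for each $j$. In that case, for both short vectors, $\sum_ju_j\xi_j\in\Lambda$ has length $O(P^{-\eta/2})$ and so vanishes. This forces $\xi_1=\xi_2=\xi_3$. Up to a negligible error, integration over $\alpha_4$ therefore gives
\[
I_\beta\sum_\xi S_\Lambda(\xi)\prod_{j\leq3}g(a_j/q_j,\xi).
\]
Here $I_\beta$ is the appropriate combination of the integrals $\int_{\RR^d}\partial_4e(\mu\cdot x)\prod_{j\leq3}\partial_jf_{\beta_j}(x)\,dx$. As $w$ is rotation invariant, $I_\beta$ is the same for all $\mu\in P\SS$. Averaging over $\mu$ and using \eqref{eq:f}, we get
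\[
I_\beta\ll P^{4k}b_1^{1/2}(b_2b_3)^{-k}\quad(b_1\leq b_2\leq b_3),\qquad \int_{\RR^3}I_\beta\,d\beta=\sigma_\infty^3m^{-k}I(w).
\]
By \eqref{eq:SW}, passing from $\Theta_\Lambda$ to $\Xi$ replaces $S_\Lambda$ by $\Ncal c-\hs$. If each $\Omega(q)$ is replaced by $\RR^3$, we obtain exactly one quarter of the main term of Lemma~\ref{lem:class}.

To bound the cost of this replacement, let $t=(q_1,q_2,q_3)$ and $D=q_1q_2q_3/t$, and assume $b_1\leq b_2\leq b_3$. The lattice $\{u\in\prod_{j\leq3}q_j\ZZ:\sum u_j=0\}$ has covolume $\asymp Db_2b_3$ for the norm $\max|u_j|b_j$. Its first minimum is at least $1$, and its second is $\gg P^{1-\eta}$ when $\beta\notin\Omega(q)$. So $Db_2b_3\gg P^{1-\eta}$ in the added range.

By Lemma~\ref{lem:c}, the sum over $\xi$ and the $a_j$ is $\ll P^{k-1/2+\eps}D^{1-k+\eps}t^{3/2}\langle t\rangle^{1/2}$. For given $t$, there are $O((D_0/t^2)^{1+\eps})$ triples $q$ with $D\asymp D_0$, and none unless $t\ll D_0^{1/2}$. So the range $D\asymp D_0$, $b_2b_3\asymp Y$ contributes
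\[
\ll P^{k-1/2+\eps}D_0^{9/4-k+\eps}\cdot P^{4k-6}Y^{7/4-k+\eps}.
\]
The sum over dyadic $D_0Y\gg P^{1-\eta}$ is $O(P^{4k-17/4+O(\eta)})$, which is admissible.

\subsection{Two arguments near rationals}\label{sec:two}
On $\Rcal_{12}$ the pair $(\alpha_1,\alpha_2)$ lies in a set of measure $O(P^{3\kappa-4})$. Fix this pair, and let the short vector have $u=(s,-s,0,0)$. Then $\alpha_3$ and $\alpha_4$ range independently over one set $\mathfrak m$. Whether a point $a/q+\beta$ of a Farey arc lies in $\mathfrak m$ depends only on $q$ and $\beta$.

On $\mathfrak m$ we have $qb\gg P^{1-\kappa-\eta}$, since otherwise $u=(sq,0,-sq,0)$ would place $\alpha$ in $\Rcal_4$. In contrast, $qb\ll P^\kappa$ for $\alpha_1$ and $\alpha_2$, which shows that the $\Rcal_{ij}$ are disjoint. By \eqref{eq:poisson}--\eqref{eq:kloos},
\[
\int_{\mathfrak m}\partial\theta(\alpha,x)\,d\alpha\ll P^{k+O(\kappa)}\sum_{q\leq P}\frac{(q\langle q\rangle)^{1/2}}{qP}\ll P^{k-1/2+O(\kappa)}.
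\]
Also $\int|\partial\theta(\alpha,x)|^2dx\ll P^{2k}$. Hence $\int_{\Rcal_{12}}\Theta_\Lambda\ll P^{4k-5+O(\kappa)}$ for every $\Lambda$.

\subsection{The remaining set}
Divide the remaining $\alpha$ according to the powers of two $\lambda,\lambda'$ with $2\lambda_1\leq\lambda<4\lambda_1$ and $2\lambda_2\leq\lambda'<4\lambda_2$. Put $K=1/(\lambda\lambda')$. We discard the points with $\lambda_3\leq P^{-\eta}$, where $\Xi$ is negligible. By Lemma~\ref{lem:theta}, it suffices to show that the measure $V$ of each piece satisfies
\begin{equation}\label{eq:vol}
K^kV\ll P^{k-4-\delta}.
\end{equation}
We may assume that $K$ is large.

Let $\mathsf B=[-\lambda P,\lambda P]\times[-\lambda'P,\lambda'P]$, a box of area $\asymp X:=P^2/K$. Take two independent vectors of lengths at most $\lambda$ and $\lambda'$, with first components $u$ and $u'$, and put $U_i=(u_i,u_i')\in\mathsf B$. Then $\sum U_i=0$ and
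\begin{equation}\label{eq:U}
\alpha_iU_i-\alpha_jU_j\in\ZZ^2+P^{-2}\mathsf B.
\end{equation}
The $U_i$ span the plane, since otherwise some non-zero combination of the two vectors would have $u=0$ and length $O(P/K)<P$. Taking the determinant of \eqref{eq:U} with $U_i$ gives
\begin{equation}\label{eq:Delta}
\operatorname{dist}(\alpha_j\Delta_{ij},\ZZ)\ll1/K,\qquad\text{where }\Delta_{ij}=\det(U_i,U_j)\ll X.
\end{equation}

We first show that $K\ll P^{1+\eta}$. Take the two vectors that attain $\lambda_1$ and $\lambda_2$. If some $U_i=0$, then $\lambda_2>P^{-\eta}$ because $\alpha\notin\Rcal_i$, so $K\ll P^\eta/\lambda$. Otherwise the pairs with $\Delta_{ij}\neq0$ form a connected graph on four vertices. The vectors $u=\Delta_{ij}(e_i-e_j)$ then span a space of dimension three, and by \eqref{eq:Delta} they lift to vectors of length $O(P/K)$. So $P^{-\eta}<\lambda_3\ll P/K$.

A given $u$ with at least three non-zero entries lifts to a vector of length at most $\lambda$ on a set of measure $O((\lambda/P)^3)$. With two non-zero entries the measure is $O((\lambda/P)^2)$. Summing over $u$ gives $O(\lambda^6)$ and $O(\lambda^3/P)$ respectively. This disposes of two cases.
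\begin{itemize}
\item If $\lambda\leq P^{\kappa-1}$, then only the first kind of $u$ occurs, and $K^kV\ll P^{k-6+O(\kappa)}$.
\item If $\lambda>P^{\kappa-1}$ and some $U_i=0$, then $K^kV\ll P^{k\eta}(\lambda^{6-k}+\lambda^{3-k}/P)\ll P^{k-4-\kappa+k\eta}$.
\end{itemize}

Now suppose that $\lambda>P^{\kappa-1}$ and that no $U_i$ vanishes. Each $\alpha$ arises from $\gg\lambda'/\lambda$ such quadruples $(U_i)$, since we may replace $u'$ by $u'+ju$ for $|j|\leq\lambda_2/\lambda_1$. Let $p_i$ be the primitive vector in the direction of $U_i$, and let $|\cdot|$ be the norm with unit ball $\mathsf B$.

Given $\alpha_j$, condition \eqref{eq:U} restricts $\alpha_i$ to a set of measure $O(P^{-2}/|p_i|)$. Indeed, we may assume that $U_i=p_i$, as multiplication by a non-zero integer preserves measure on $\TT$. Then $tp_i-l\in2P^{-2}\mathsf B$ with $l\in\ZZ^2$ implies $\det(p_i,l)\ll1/K$, so $l$ is a multiple of $p_i$.

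Apart from $(0,\pm1)$, there are $O(\rho^2X)$ primitive $p$ with $|p|\leq\rho$, and each primitive $p$ has $O(1/|p|)$ non-zero multiples in $\mathsf B$. So the sum of $1/|p|$ over $U\in\mathsf B$ with non-zero first coordinate is $O(X\log P)$, and over the other non-zero $U$ it is $O(X\lambda'/\lambda)$. Moreover, since $\lambda P>P^\kappa$, only $O(XP^{-\kappa})$ points $U$ have $|p|\leq P^{-\kappa}$.

Consider first the quadruples with $\min|p_i|\leq P^{-\kappa}$. Relabel so that $|p_1|$ is minimal, with $u_1=0$ if any $u_i$ vanishes, and so that $\Delta_{12}\neq0$. At most one of $u_3,u_4$ is then zero. By \eqref{eq:U}, the pair $(\alpha_1,\alpha_2)$ lies in a set of measure $O(P^{-2}/K)$. So $\alpha$ lies in a set of measure $O(P^{-6}/(K|p_3||p_4|))$. Summing over $U_1,U_3,U_4$ gives $O((\lambda'/\lambda)K^{-4}P^{-\kappa+\eps})$.

For the other quadruples, let $H$ be the height of the projective point $(\Delta_{14}:\Delta_{24})$. By \eqref{eq:Delta}, $\alpha_4$ lies in a set of measure $O(K^{-1}(K^{-1}+H^{-1}))$. The other three coordinates then lie in a set of measure $O(P^{3\kappa-6})$. For fixed $U_4$, the pair $(\det(U_1,p_4),\det(U_2,p_4))$ has size $O(X)$ and takes each value $O(P^{2\kappa})$ times. Hence $\sum_{U_1,U_2}H^{-1}\ll P^{2\kappa}X\log P$, and these quadruples give $O(P^{6\kappa}(K^{-5}+K^{-3}P^{-2}))$.

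Dividing by the multiplicity, we obtain
\[
K^kV\ll K^{k-4}P^{-\kappa+\eps}+P^{6\kappa}\bigl(K^{k-5}+K^{k-3}P^{-2}\bigr).
\]
Since $K\ll P^{1+\eta}$, $\eta=\kappa^2$ and $k\geq9/2$, this proves \eqref{eq:vol} for small $\kappa$, and with it Lemma~\ref{lem:class}.\qed

\begin{thebibliography}{99}
\bibitem{BM} J.~Benatar and R.~W.~Maffucci, \emph{Random waves on $\TT^3$: nodal area variance and lattice point correlations}, IMRN (2019).
\bibitem{BlM} V.~Blomer and D.~Mili\'cevi\'c, \emph{Kloosterman sums in residue classes}, J. Eur. Math. Soc. 17 (2015).
\bibitem{BD1} J.~Bourgain and C.~Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BD2} J.~Bourgain and C.~Demeter, \emph{New bounds for the discrete Fourier restriction to the sphere in 4D and 5D}, IMRN (2015).
\bibitem{Ca} V.~Cammarota, \emph{Nodal area distribution for arithmetic random waves}, Trans. Amer. Math. Soc. 372 (2019).
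\bibitem{CL} G.~Cherubini and N.~Laaksonen, \emph{On the variance of the nodal volume of arithmetic random waves}, arXiv:2007.12143.
\bibitem{DI} J.-M.~Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
\bibitem{Dr} S.~Drappeau, \emph{Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method}, Proc. Lond. Math. Soc. 114 (2017).
\bibitem{Ga} L.~Gass, \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, arXiv:2501.07356.
\bibitem{Go} F.~G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent. Math. 157 (2004).
\bibitem{HB} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).
\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
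\bibitem{KS} H.~Kim and P.~Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, appendix to H.~Kim, J. Amer. Math. Soc. 16 (2003).
\bibitem{Ki} Y.~Kitaoka, \emph{Lectures on Siegel modular forms and representation by quadratic forms}, Tata Institute, 1986.
\bibitem{Kn} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).
\bibitem{KKW} M.~Krishnapur, P.~Kurlberg and I.~Wigman, \emph{Nodal length fluctuations for arithmetic random waves}, Ann. of Math. 177 (2013).
\bibitem{Ma} \'A.~Magyar, \emph{On the distribution of lattice points on spheres and level surfaces of polynomials}, J. Number Theory 122 (2007).
\bibitem{MPRW} D.~Marinucci, G.~Peccati, M.~Rossi and I.~Wigman, \emph{Non-universality of nodal length distribution for arithmetic random waves}, Geom. Funct. Anal. 26 (2016).
\bibitem{Pe} D.~Pezzi, \emph{Sharp eigenfunction bounds on the torus for large $p$}, arXiv:2603.10927.
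\bibitem{RW} Z.~Rudnick and I.~Wigman, \emph{On the volume of nodal sets for eigenfunctions of the Laplacian on the torus}, Ann. Henri Poincar\'e 9 (2008).
\bibitem{Si} C.~L.~Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935).
\bibitem{SY} K.~Soundararajan and M.~P.~Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013).
\bibitem{We} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965).
\end{thebibliography}

\end{document}
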